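\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\n}{\mathbb{N}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\gaps}{\mathsf{S}^{\mathsf{s}}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\ld}{\mathtt{d}}
\newcommand{\lee}{\mathtt{e}}
\newcommand{\lm}{\mathtt{m}}
\newcommand{\sep}{{\#}}
\newcommand{\dsep}{{\%}}
\newcommand{\dia}{{\diamond}}
\newcommand{\wild}{{\star}}

\begin{document}

\title[Finitely presented well quasi orders on sequences]{Universality of finitely presented\\well quasi orders on sequences}
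\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higman's lemma and its variant with gap condition, due to Sch\"utte and Simpson, have a common form: finitely many rewrite rules generate a well quasi order on the sequences over a finite alphabet. In both cases, the maximal order types stay below~$\varepsilon_0$.

We show that statements of this form are universal. Every decidable well quasi order, such as the graph minor relation, has a computable quasi-embedding into a well quasi order on binary sequences that is generated by finitely many rules, none of which shortens a sequence. The maximal order types of these orders are cofinal in the Church--Kleene ordinal, and it is $\Pi^1_1$-complete whether given rules generate a well quasi order.

For context-free rules, we prove that the supremum is~$\varepsilon_0$. Within this class, the gap condition is therefore as strong as possible.
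\end{abstract}

\maketitle

\section{Introduction}

A finite or infinite sequence $x_0,x_1,\dots$ in a quasi order~$X$ is \emph{bad} if there are no indices $i<j$ with $x_i\le x_j$. If all bad sequences are finite, then $X$ is \emph{well}. A map $f\colon X\to Y$ is a \emph{quasi-embedding} if $f(x)\le f(x')$ implies $x\le x'$. In this case, $X$ is well whenever $Y$ is. The \emph{maximal order type} $o(X)$ of a well quasi order is the largest ordinal with a quasi-embedding into~$X$ (cf.~\cite{deJonghParikh}).

By Higman's lemma, the finite sequences over a well quasi order are again well (cf.~\cite{Higman}). Sch\"utte and Simpson strengthened this for finite alphabets by means of Friedman's gap condition (cf.~\cite{SchuetteSimpson}). In the version that we use, $\gaps_n$ consists of the finite sequences over $\{0,\dots,n-1\}$. We have $s\le t$ if there is a strictly increasing $f\colon|s|\to|t|$ with $s_i\le t_j$ whenever $f(i-1)<j\le f(i)$, where $f(-1):=-1$. Gordeev admitted members from arbitrary well orders (cf.~\cite{Gordeev}), and Uftring computed the maximal order types (cf.~\cite[Theorem~1.7]{Uftring}). They are given by Veblen functions in general, and they converge to $\varepsilon_0$ for finite alphabets. This is far below what one obtains from trees with gap condition or from graph minors (cf.~\cite{Kriz,RobertsonSeymour}).

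It is natural to ask whether this weakness is inherent in sequences. The question is empty if we allow arbitrary alphabets, since any well quasi order can serve as one. We therefore consider finite alphabets and orders that are generated by local rules. From now on, sequences over an alphabet are called \emph{words}.

\begin{definition}[Systems]
A \emph{system} $R$ over a finite alphabet $\Sigma$ is a set of rules $l\to r$ with $l,r\in\Sigma^+$ and $|l|\le|r|$. We write $u\le_R v$, and say that $u$ \emph{derives}~$v$, if $v$ arises from $u$ by finitely many replacements of a factor $l$ by~$r$, for rules $l\to r$ in~$R$. The system is \emph{well} if $\le_R$ is a well quasi order on~$\Sigma^+$. It is \emph{context-free} if all left sides are single letters.
\end{definition}

We identify $R$ with its order. The notation $l\leftrightarrow r$ stands for the two rules $l\to r$ and $r\to l$, while $\epsilon\to w$ stands for the rules $a\to aw$ and $a\to wa$ with $a\in\Sigma$. Higman's order on $\Sigma^+$ is generated by the rules $\epsilon\to a$. The gap condition corresponds to the rules $a\to b$ and $a\to ba$ for $a\le b<n$ (see Section~\ref{sec:types}).

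Systems that are well play an important role in formal language theory. By a theorem of Ehrenfeucht, Haussler and Rozenberg, each of their upward closed sets is a regular language (cf.~\cite{EHR}). Criteria for being well are known for insertion rules and for context-free rules (cf.~\cite{EHR,BEH,Kunc}). Kl\'ima and Kolegar gave a decision procedure for context-free systems that are specified by a finite ordered semigroup (cf.~\cite{KlimaKolegar}).

Regularity is a severe restriction. In particular, a system that is well cannot simulate a Turing machine in the usual way, because the configurations that lead to a given one need not form a regular language. Our main result shows that such systems are nevertheless universal. Here $\n$ is the set of positive integers.

\begin{theorem}\label{thm:main}
From an index of a decidable quasi order $X$ on~$\n$, we can compute a finite system $R$ over two letters and an index of a quasi-embedding from $X$ into~$R$, such that $R$ is well if and only if $X$ is well.
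\end{theorem}

One may view this as a counterpart of Higman's other theorem, which embeds recursively presented groups into finitely presented ones (cf.~\cite{HigmanGroups}). It applies to the graph minor relation and to K\v{r}\'{\i}\v{z}'s trees with labels from any computable ordinal: each of these is quasi-embedded into a single finite system that is well. It also rules out any arithmetical criterion for being well.

\begin{corollary}\label{cor:complete}
The set of finite systems over two letters that are well is $\Pi^1_1$-complete.
\end{corollary}

Theorem~\ref{thm:main} and this corollary are proved in Section~\ref{sec:construction}. In Section~\ref{sec:types}, we combine them with a bound for context-free rules:

\begin{theorem}\label{thm:types}
Consider the finite systems that are well.
\begin{enumerate}[label=\alph*)]
\item The supremum of their maximal order types is the Church--Kleene ordinal~$\ck$. Some of them are not better quasi orders.
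\item For the context-free ones, the supremum is $\varepsilon_0$. All of these are better quasi orders.
\end{enumerate}
Neither supremum is attained.
\end{theorem}

Let us sketch the construction. Its main step combines a computable sequence $R_1,R_2,\dots$ of finite systems into a single finite system. A letter of $R_k$ is represented by a long block, which has room to compute the rules of~$R_k$. To make the combined system well, we allow arbitrary letters to be inserted into blocks. Such an insertion may ruin the computation, but it also makes a block larger, and the size of the largest block never decreases. Hence no harmful insertion occurs between two words with the same block size. A word that represents nothing can detect this fact, after which it behaves as in Higman's order. The recursion theorem then iterates this step along the tree of bad sequences in~$X$.

Several ingredients are borrowed. Self-simulation through the recursion theorem is used for cellular automata and tilings by G\'acs and by Durand, Romashchenko and Shen (cf.~\cite{Gacs,DRS}). Reversible computation with a history is due to Bennett (cf.~\cite{Bennett}), and Lemma~\ref{lem:short} is a version of Kuroda's normal form (cf.~\cite{Kuroda}). Encodings that tolerate errors are familiar from lower bounds for channel systems, where Haase, Schmitz and Schnoebelen reach $\varepsilon_0$ with a relative of the gap condition (cf.~\cite{HSS}). We are not aware of earlier bounds on the maximal order types of general finite systems.

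The systems that we construct are large and artificial, and we obtain quasi-embeddings rather than embeddings. All proofs are carried out in ordinary mathematics; we make no claim about their formalization in weak theories.

\section{Basic properties of systems}

This section provides tools for building finite systems. We freely use Higman's lemma and the closure of well quasi orders under finite unions and products. A system is \emph{short} if both sides of each rule have length at most two. We say that $R'$ \emph{extends} a system $R$ over $\Sigma$ if its alphabet contains $\Sigma$ and the two orders agree on~$\Sigma^+$.

\subsection{Illegal words}

Words that violate a local format can be disposed of at no cost.

\begin{lemma}\label{lem:illegal}
Let $R$ be a finite system over~$\Sigma$. Let $F\subseteq\Sigma^+$ consist of the words that avoid some given factors of length two, and assume that $F$ is closed under the rules. Then we can compute a finite system $R'\supseteq R$ in which the words from $F$ have the same derivations as in~$R$. It is well if $\le_R$ is well on~$F$, and it is short if $R$ is short.
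\end{lemma}

\begin{proof}
Add a letter~$\bot$. For each forbidden factor $ab$ and each $c\in\Sigma$, add the rules
\[
ab\to\bot\bot,\qquad \bot c\to\bot\bot,\qquad c\bot\to\bot\bot,\qquad \bot\to\bot\bot,\qquad \bot\to c.
\]
None of these applies to a word from~$F$. Any other word derives all words that are at least as long, so the words outside of $F$ form a well quasi order.
\end{proof}

\begin{corollary}\label{cor:product}
From finite systems $R_1$ and $R_2$ over disjoint alphabets $\Sigma_1$ and~$\Sigma_2$, we can compute a finite system $R_1\times R_2$ that is well if both are well. For $u_i,v_i\in\Sigma_i^+$, it satisfies $u_1u_2\le v_1v_2$ if and only if $u_1\le_{R_1}v_1$ and $u_2\le_{R_2}v_2$.
\end{corollary}

\begin{proof}
Apply the lemma to $R_1\cup R_2$, forbidding the factors in $\Sigma_2\Sigma_1$.
\end{proof}

A similar argument reduces the alphabet.

\begin{lemma}\label{lem:binary}
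From a finite system~$R$, we can compute a finite system $R'$ over $\{0,1\}$ and a quasi-embedding from $R$ into~$R'$, such that $R'$ is well if $R$ is well.
\end{lemma}

\begin{proof}
Let the alphabet be $\{1,\dots,m\}$. Encode the letter $i$ by $h(i):=0^i10^{m+1-i}11$, which has length $L:=m+4$, and extend $h$ to words. Call a binary word of length $2L$ \emph{forbidden} if it is not a factor of any~$h(w)$. The system $R'$ has the rules $h(l)\to h(r)$ for $l\to r$ in~$R$. For each forbidden~$f$, it also has the rules
\[
f\to fc,\qquad cf\to fc',\qquad fc\to c'f,\qquad f\to g,
\]
where $c,c'\in\{0,1\}$ and $|g|=|f|$. A word with a forbidden factor $f$ derives any word $v$ that is at least as long. To see this, adjust the length, move $f$ to the left end, move it to the right end while writing~$v$, and finally replace it.

The factor $11$ occurs only at the end of a code. Thus any other word of length at least $2L$ has the form $x\,h(w)\,y$, where $x$ is a proper suffix and $y$ a proper prefix of a code. On such a word, the rules of $R'$ act just as those of $R$ act on~$w$. Since there are finitely many choices for $x$ and~$y$, both claims follow.
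\end{proof}

\subsection{Automatic rules}

We now show that certain infinite sets of rules can be replaced by finite ones. This relies on a well-known consequence of Higman's lemma.

\begin{lemma}\label{lem:paths}
Consider a finite directed graph with $N$ vertices, in which loops and parallel edges are allowed. Write $p\le p'$ if the path $p'$ arises from $p$ by repeatedly inserting closed paths of length at most~$N$. This is a well quasi order.
\end{lemma}

\begin{proof}
A closed path of length greater than $N$ contains a nonempty closed path of length at most~$N$. By induction on the length, we can thus insert arbitrary closed paths. With this in mind, we argue by induction on~$N$. Fix a vertex~$q$. The paths that avoid $q$ are well by the induction hypothesis. The same follows for the paths that meet $q$ at most in their ends, since these have at most two edges at~$q$. Any other path has the form $p\,c_1\cdots c_s\,p'$, where all factors are of the previous kind and the $c_i$ are closed paths at~$q$. Now apply Higman's lemma to the sequences $c_1,\dots,c_s$.
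\end{proof}

A set of rules $l\to r$ with $|l|=|r|$ is \emph{automatic} if the corresponding words of pairs $(l_1,r_1)\cdots(l_n,r_n)$ form a regular language.

\begin{proposition}\label{prop:automatic}
Let $S=S_0\cup S_1$ be a system over~$\Delta$, and let $\Gamma\subseteq\Delta$. Assume the following:
\begin{enumerate}[label=\roman*)]
\item $S_0$ is finite and contains the rules $\epsilon\to a$ for $a\in\Gamma$,
\item $S_1$ is automatic, and there is a bound on the number of letters outside of $\Gamma$ that occur in any one of its rules.
\end{enumerate}
Then we can compute a finite system $R$ that extends $S$ and is well if $S$ is well. If $S_0$ is short and $S_1$ is finite, then $R$ is short.
\end{proposition}

\begin{proof}
Choose an automaton for $S_1$ whose initial state $I$ has no incoming transitions and whose other states all lie on accepting runs. Write $(\inp(t),\outp(t))$ for the label of a transition~$t$. By~ii), the transitions on closed paths have labels in $\Gamma\times\Gamma$.

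We enlarge the graph of the automaton. Each letter of $\Delta$ becomes a loop at~$I$. For each transition $t$ and each $s\in\{\inp,\outp\}$, we add an edge $t^s$ from the source of $t$ to~$I$. The edges of this graph form our alphabet, and we take the following rules:
\begin{enumerate}[label=\alph*)]
\item the rules of~$S_0$,
\item $s(t)\leftrightarrow t^s$ if $t$ starts in~$I$, and $t_1^s\,s(t_2)\leftrightarrow t_1t_2^s$ if $t_2$ starts where $t_1$ ends,
\item $t^{\inp}\to t^{\outp}$ if $t$ ends in an accepting state,
\item $x\to cx$ and $x\to xc$ whenever the right side is a path, where $x$ is an edge and $c$ is a nonempty closed path of the automaton whose length is at most the number of states.
\end{enumerate}
Each rule replaces a path by one with the same ends. By Lemma~\ref{lem:illegal}, we only need to consider words that are paths. If $S_1$ is finite, there are no rules of type~d), which proves the last claim.

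A closed path $w$ at $I$ consists of letters from $\Delta$ and of factors $t_1\cdots t_{i-1}t_i^s$, where $t_1\cdots t_i$ is a run from~$I$. Let $N(w)\in\Delta^+$ arise by replacing each such factor with $s(t_1)\cdots s(t_i)$. The rules in~b) transform $w$ and $N(w)$ into each other.

If one rule leads from $w$ to~$w'$, then we have $N(w)\le_S N(w')$. Indeed, a) applies a rule of~$S_0$, b) changes nothing, c) applies a rule of~$S_1$, and d) inserts letters from~$\Gamma$. Conversely, each rule of $S_1$ is simulated by b) and~c), using an accepting run. Hence $w\le_R w'$ is equivalent to $N(w)\le_S N(w')$, and $R$ extends~$S$.

An arbitrary path either belongs to the automaton or has the form $p\,w\,p'$. Here $w$ is closed at~$I$ or empty, $p'$ is a run from~$I$, and $p$ is empty or consists of a path of the automaton followed by an edge~$t^s$. The paths of the automaton are well under~d), by Lemma~\ref{lem:paths}. So all paths form a well quasi order if $S$ is well.
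\end{proof}

\begin{lemma}\label{lem:short}
From a finite system~$R$, we can compute a short finite system that extends $R$ and is well if $R$ is well.
\end{lemma}

\begin{proof}
Add a letter~$\beta$. Let $S_0$ consist of $\epsilon\to\beta$. Let $S_1$ consist of the rules $\beta a\leftrightarrow a\beta$ for all letters~$a$, and of $l\beta^{|r|-|l|}\to r$ for $l\to r$ in~$R$. Write $\bar u$ for the word $u$ with all letters $\beta$ deleted. If $\bar u$ is nonempty, then $u\le_S v$ holds if and only if we have $\bar u\le_R\bar v$ and $|u|\le|v|$. For the direction from right to left, first insert $|v|-|u|$ letters~$\beta$. This suffices to carry out the derivation, since all of its words have length at most~$|\bar v|$. The powers of $\beta$ form a chain. Thus $S$ extends $R$ and is well if $R$ is well. Now apply Proposition~\ref{prop:automatic} with $\Gamma=\emptyset$.
\end{proof}

\subsection{Rado's order}

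We will need one concrete system. It realizes Rado's example of a well quasi order that is not a better quasi order (cf.~\cite{Rado}).

\begin{lemma}\label{lem:rado}
Let $P$ be the system over $\{\ld,\lee,\lm\}$ with the rules
\[
\epsilon\to\lee,\qquad \ld\to\lm,\qquad \lm\to\lm\lm,\qquad \lm\lee\to\lm\lm,\qquad \lm\ld\to\ld\ld,\qquad \lm\lm\to\ld\lm.
\]
For $a,b\in\n$, put $r(a,b):=(\ld\,\lee^b)^a\,\ld$. The following hold:
\begin{enumerate}[label=\alph*)]
\item $r(a,b)\le_P r(a',b')$ implies $a=a'$ or $b<a'$.
\item $P$ is well.
\end{enumerate}
\end{lemma}

\begin{proof}
We call the letters $\ld$ and $\lm$ \emph{stops}. No rule removes a stop.

a) If the derivation only inserts letters~$\lee$, we have $a=a'$. Otherwise, its first other step changes one of the original stops into~$\lm$. We follow the block that begins with this stop and ends before the next original stop, or at the end of the word. The new letter in $\lm\to\lm\lm$ is taken to be the right one.

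The last stop of the block is now~$\lm$. It moves to the right only by the third and fourth rule, so it remains~$\lm$ and never passes a letter $\lee$ without converting it. Since the final word contains no~$\lm$, one of the last two rules is eventually applied to it. At this point, it is directly followed by the next original stop. Hence the block had $b$ letters $\lee$ at the beginning, and all of them have become stops. This yields $a'\ge a+b>b$.

b) Consider an infinite sequence of words. If infinitely many have the same subsequence of stops, then the first rule yields a comparison. Otherwise, we find a member $u$ and a later member $v$ such that
\begin{enumerate}[label=\roman*)]
\item $u$ has at least two stops, and $v$ has at least $|u|$ stops,
\item the last stops of $u$ and $v$ agree,
\item the runs of $\lee$ at the two ends of $u$ are at most as long as those of~$v$.
\end{enumerate}
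In~$u$, change everything from the first stop up to, but excluding, the last stop into~$\lm$. Use $\lm\to\lm\lm$ to reach the number of stops in~$v$. The last two rules produce the correct stops, and the first rule completes the derivation of~$v$.
\end{proof}

\section{Construction of the quasi-embedding}\label{sec:construction}

The central step combines infinitely many finite systems into one.

\begin{proposition}\label{prop:sum}
There is a total computable map that assigns a finite system $\mathrm{Sum}(e)$ to each index~$e$. If $e$ is an index of a total sequence $(R_k)_{k\in\n}$ of short finite systems, then the following hold:
\begin{enumerate}[label=\alph*)]
\item $\mathrm{Sum}(e)$ is well if all $R_k$ are well.
\item There are quasi-embeddings $c_k\colon R_k\to\mathrm{Sum}(e)$, which are computable uniformly in $e$ and~$k$.
\end{enumerate}
\end{proposition}

Before we prove this proposition, we show how it yields our main result.

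\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define a short finite system $R_\sigma$ for each finite sequence $\sigma$ in~$\n$. If $\sigma$ is not bad in~$X$, then $R_\sigma$ has one letter and the single rule $1\to11$. If $\sigma$ is bad, we obtain $R_\sigma$ by applying Lemma~\ref{lem:short} to
\[
P\times\mathrm{Sum}(e_\sigma),\qquad\text{where $e_\sigma$ is an index of the sequence }(R_{\sigma*\langle k\rangle})_{k\in\n}.
\]
The right side is a total computable function of $\sigma$ and of an index for the map $\sigma\mapsto R_\sigma$. By the recursion theorem with parameters (cf.~\cite{Rogers}), such a map exists, is total, and has an index that can be computed from an index of~$X$.

If $X$ is well, then its tree of bad sequences is well founded. By induction along this tree, all $R_\sigma$ are well.

For bad~$\sigma$, let $X_\sigma$ be the suborder of all $y$ such that $\sigma*\langle y\rangle$ is bad. We define a map $f_\sigma\colon X_\sigma\to R_\sigma$. Given $y\in X_\sigma$, let $k(y)$ be the least number $k$ such that $k=y$ holds or $\sigma*\langle k,y\rangle$ is bad. With $k:=k(y)$ and the maps $c_k$ for~$e_\sigma$, put
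\[
f_\sigma(y):=
\begin{cases}
r(2k,\,2y+1)\;c_k\bigl(f_{\sigma*\langle k\rangle}(y)\bigr)&\text{if }k<y,\\
r(2k+1,\,2y+1)\;c_k(1)&\text{if }k=y.
\end{cases}
\]
Here $1$ denotes a fixed letter of $R_{\sigma*\langle k\rangle}$. The recursion terminates, since each call extends $\sigma$ by a new number below~$y$.

We show that $f_\sigma(x)\le f_\sigma(y)$ implies $x\le_X y$, by induction on the depth of the recursion for~$x$. Let $a$ and $a'$ be the first arguments of $r$ in $f_\sigma(x)$ and~$f_\sigma(y)$. By Corollary~\ref{cor:product} and Lemma~\ref{lem:rado}, we have $a=a'$ or $2x+1<a'$.

If $a=a'$ is odd, we get $x=y$. If $a=a'=2k$ is even, we compare the second factors. As $c_k$ is a quasi-embedding, this gives $f_{\sigma*\langle k\rangle}(x)\le f_{\sigma*\langle k\rangle}(y)$, and the induction hypothesis applies. Finally, $2x+1<a'\le 2k(y)+1$ entails $x<k(y)$. By minimality of $k(y)$, the sequence $\sigma*\langle x,y\rangle$ is not bad. Since $x$ and $y$ lie in~$X_\sigma$, this means $x\le_X y$.

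For the empty sequence~$\sigma$, we obtain a computable quasi-embedding from $X$ into~$R_\sigma$. In particular, $X$ is well if $R_\sigma$ is well. It remains to apply Lemma~\ref{lem:binary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Being well is a $\Pi^1_1$-property. Conversely, every $\Pi^1_1$-set can be reduced to the well-foundedness of decidable linear orders on~$\n$ (cf.~\cite{Rogers}). A linear order is well founded precisely if it is a well quasi order, so Theorem~\ref{thm:main} completes the reduction.
\end{proof}

We turn to Proposition~\ref{prop:sum}. The construction depends only on the index~$e$, while its verification assumes that the sequence $(R_k)$ is total. We may take the alphabet of $R_k$ to be $\{1,\dots,m_k\}$. When $k$ is understood, we write $\bar a:=\min(a,m_k)$ for $a\in\n$.

\subsection{States}

A \emph{query} is an expression of the form $a\to b$ or $a\to bc$ or $ab\to cd$ with entries in~$\n$. It is \emph{correct} for $k$ if putting a bar on each entry yields a rule of $R_k$ or an expression $i\to i$.

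From~$e$, we obtain a deterministic Turing machine $M$ that decides whether a query is correct for~$k$. It receives $k$ and the entries in unary notation on separate read-only tapes. We arrange that its running time is at least $m_k$ and is bounded in terms of $k$ alone. This is possible since only the first $m_k$ symbols of each entry matter.

\begin{definition}[States]
A \emph{state of length $n$} consists of
\begin{enumerate}[label=\roman*)]
\item an \emph{index} $k\le n$ and a \emph{letter} $a\le n$,
\item a query with entries at most~$n$,
\item a configuration of $M$ for this index and query, which is confined to the first $n$ cells of each tape,
\item a list of at most $n$ instructions of~$M$, called the \emph{history}.
\end{enumerate}
We write these data on parallel tracks, with numbers in unary notation. In this way, a state of length $n$ is a word in~$B^n$, for a fixed finite alphabet~$B$.

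A state is \emph{initial} if it has the start configuration and an empty history. The \emph{successor} of a state arises by performing one step of $M$ and appending the instruction to the history. It is undefined if $M$ has halted or if the result does not fit into length~$n$. A state is \emph{genuine} if it is reached from an initial state by taking successors.
\end{definition}

The last instruction in the history allows us to undo a step. Hence each state has at most one predecessor, and we can pass to predecessors only finitely often. The sets of states and of initial states are regular. The successor relation is automatic, since a step changes each track in a bounded number of cells, according to finite information.

A pair $(n,k)$ with $k\le n$ is \emph{proper} if every initial state of length $n$ and index $k$ leads to a state in which $M$ has halted. This is decidable. By our choice of~$M$, it implies $m_k\le n$, and for each $k$ it holds for all large~$n$. When $n$ and $k$ are understood, $[a]$ denotes the initial state with letter $a$ and query $1\to1$.

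\subsection{Rules}

Let $B'$ and $B''$ be disjoint copies of~$B$. For $x\in B^*$, we write $x'$ and $x''$ for the corresponding copies. For $x,y\in B^n$, we put $\langle x,y\rangle:=x_1'y_1''\cdots x_n'y_n''$. Our alphabets are
\[
\Gamma:=B\cup B'\cup B''\cup\{\dia,\beta\}\qquad\text{and}\qquad\Delta:=\Gamma\cup\{\wild,\sep,\dsep\}.
\]
The letters $\sep$ and $\dsep$ are \emph{delimiters}, and $\delta,\delta_1$ always range over them. A \emph{row} of a word is a factor that begins with a delimiter and ends just before the next delimiter. The parts before the first and after the last delimiter are the \emph{margins}.

A row that begins with $\sep$ is meant to hold one state. A row that begins with $\dsep$ is meant to hold two states, whose letters are shuffled together. The letter $\beta$ provides space, and $\wild$ signals that an error has been found.

\begin{definition}[Weight and level]
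The \emph{first count} of a row is its number of letters from $B\cup B'\cup\{\sep,\dsep\}$. The \emph{second count} is its number of letters from $B\cup B''\cup\{\sep,\dia\}$. The \emph{weight} of a row is the larger count. The \emph{level} of a word is the largest weight of its rows, or zero if there are none.
\end{definition}

\begin{definition}[Faulty rows]
A row without the letters $\beta$ and $\wild$ is \emph{faulty} if it has one of the following forms:
\begin{enumerate}[label=\roman*)]
\item $\sep x$, where $x$ is not a state,
\item $\sep x$, where the state $x$ is not initial and has no predecessor,
\item $\sep x$, where the state $x$ has no successor although $M$ has not halted,
\item $\dsep z$, where $z$ does not lie in $\dia(B'\cup B'')^*$,
\item $\dsep\dia\langle x,y\rangle z$, where $z$ is a nonempty word over $B'$ or over~$B''$,
\item $\dsep\dia\langle x,y\rangle$, where $x$ and $y$ are states with different indices.
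\end{enumerate}
\end{definition}

The faulty rows form a regular language. We now define a system $S$ over~$\Delta$. Its finite part $S_0$ consists of the following rules:
\begin{enumerate}[label=(L\arabic*)]
\item $\epsilon\to\gamma$ for $\gamma\in\Gamma$,
\item $\beta\gamma\leftrightarrow\gamma\beta$ and $\wild\gamma\leftrightarrow\gamma\wild$ for $\gamma\in\Delta$, as well as $s't''\leftrightarrow t''s'$ for $s,t\in B$,
\item $\wild\to\wild\wild$ and $\wild\delta\to\delta_1\delta$, as well as $\wild\to\gamma$ for $\gamma\in\Gamma$.
\end{enumerate}
The remaining part $S_1$ consists of these rules:
\begin{enumerate}[label=(A\arabic*)]
\item $\sep x\sep y\,\delta\leftrightarrow\dsep\dia x'y''\,\delta$ for $x,y\in B^*$.
\item $\sep x\,\delta\leftrightarrow\sep y\,\delta$ if $y$ is the successor of~$x$, or if $x$ and $y$ are initial states with the same length, index and letter.
\item Let $x=x_1\cdots x_n$ be a state with letter $a$ in which $M$ has accepted. Depending on its query, we have the following rule, where the new states have the length and index of~$x$:
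\begin{align*}
\sep x\,\delta&\to\sep[b]\,\delta&&\text{for the query }a\to b,\\
\sep x_1\beta\cdots x_n\beta\beta\,\delta&\to\dsep\dia\langle[b],[c]\rangle\,\delta&&\text{for the query }a\to bc,\\
\dsep\dia\langle x,y\rangle\,\delta&\to\dsep\dia\langle[c],[d]\rangle\,\delta&&\text{for the query }ab\to cd.
\end{align*}
In the last case, $y$ is any state of length $n$ with letter~$b$.
\item $\beta\rho\,\delta\to\wild\rho\,\delta$ for each faulty row~$\rho$.
\end{enumerate}
All rules in $S_1$ preserve length. They form an automatic set, because they only test regular conditions and compare tracks with bounded delay. Each side contains at most three letters outside of~$\Gamma$. We can thus define $\mathrm{Sum}(e)$ as the finite system that Proposition~\ref{prop:automatic} produces from~$S$. It suffices to prove a) and~b) of Proposition~\ref{prop:sum} for~$S$.

The following fact holds for all words, including those that represent nothing.

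\begin{lemma}\label{lem:level}
No rule of $S$ decreases the level.
\end{lemma}

\begin{proof}
The letters $\beta$ and $\wild$ are not counted, and the commutation of $s'$ and $t''$ does not change any count. Inserting a letter from $\Gamma$ can only increase a weight. The rule $\wild\delta\to\delta_1\delta$ adds a row without splitting an existing one. In~(A1), the two rows on the left have weights $|x|+1$ and $|y|+1$, and these are the two counts of the row on the right. The other rules preserve the weight of the row to which they apply.
\end{proof}

\subsection{Damaged and sound words}

We call the rules (L2), (A1) and (A2) \emph{reversible}.

\begin{definition}
A word is \emph{damaged} if it contains~$\wild$, or if reversible rules transform it into a word with a faulty row.

A word is \emph{sound of type $(n,k)$} if $(n,k)$ is proper and the following hold. The word has at least one row and does not contain~$\wild$. After all letters $\beta$ are deleted, each row has the form $\sep x$ or $\dsep\dia z$, where $z$ is a shuffle of $x'$ and~$y''$, and where $x$ and $y$ are genuine states of length $n$ and index~$k$.

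The \emph{value} of a sound word is $\bar a_1\cdots\bar a_s$, where $a_1,\dots,a_s$ are the letters of its states from left to right. In a row with two states, $x$ comes before~$y$.
\end{definition}

In a sound word of type $(n,k)$, both counts of each row are equal to $n+1$. Moreover, no row is faulty.

\begin{lemma}\label{lem:dichotomy}
Each word with at least one row is damaged or sound.
\end{lemma}

\begin{proof}
Assume that the word is not damaged. Then no faulty row can appear while we apply reversible rules. Move all letters $\beta$ to the left end. By clause~iv), each row that begins with $\dsep$ can be sorted by (L2) and split by~(A1). By clause~i), all rows now hold states. Pass to predecessors as long as possible. By clause~ii), we arrive at initial states, so the original states were genuine.

Two adjacent rows can be merged by (A1) and interleaved by~(L2). By clauses v) and~vi), their states have the same length and index. So all states have a common length $n$ and index~$k$. If $(n,k)$ were not proper, then (A2) would let us choose a query and run $M$ into a row as in clause~iii).
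\end{proof}

To compare damaged words, we use Higman's order on two levels. Consider words
\[
u=x_0\,\rho_1\cdots\rho_s\,\delta\,x_1\qquad\text{and}\qquad v=y_0\,\tau_1\cdots\tau_t\,\delta\,y_1
\]
with rows $\rho_i$ and~$\tau_j$ and with the same last delimiter. We say that $v$ \emph{dominates} $u$ if the following hold:
\begin{enumerate}[label=\roman*)]
\item $x_0$ and $x_1$ are subsequences of $y_0$ and~$y_1$, respectively,
\item there is a strictly increasing $f$ such that each $\rho_i$ is a subsequence of $\tau_{f(i)}$.
\end{enumerate}
Note that $\rho_i$ and $\tau_{f(i)}$ then begin with the same delimiter. For two words without delimiters, domination is the subsequence relation. By Higman's lemma, domination is a well quasi order on~$\Delta^+$.

\begin{lemma}\label{lem:damaged}
If $u$ is damaged and $v$ dominates~$u$, then we have $u\le_S v$.
\end{lemma}

\begin{proof}
We first show $u\le_S\wild u$. If $u$ contains~$\wild$, we duplicate this letter and move the copy to the left end. Otherwise, insert $\beta$ at the left end and apply reversible rules to $u$ until a faulty row appears. Move the new $\beta$ in front of this row, change it into $\wild$ by~(A4), and move it back. Then undo the reversible steps.

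We may assume $v\ne u$. Then $v$ arises from $u$ by $|v|-|u|\ge1$ insertions of two kinds. We first insert delimiters directly in front of existing delimiters, and then we insert letters from $\Gamma\cup\{\wild\}$. Derive $\wild^{|v|-|u|}u$. By (L2) and~(L3), each of the new letters $\wild$ can carry out one insertion.
\end{proof}

On sound words, the system $S$ simulates~$R_k$. We state the two directions separately.

\begin{lemma}\label{lem:simulate}
If $R_k$ is well, then $\le_S$ is well on the sound words of type $(n,k)$.
\end{lemma}

\begin{proof}
Reversible rules transform such a word into a word
\[
\beta^j\,x_0\,\sep[a_1]\cdots\sep[a_s]\,\delta\,x_1
\]
with the same value, where the margins $x_0$ and $x_1$ do not contain~$\beta$. The parts outside of the rows are well under~(L1), by Higman's lemma.

We can apply any correct query with entries at most $n$ to the rows. To do so, choose the query in the first row concerned and run $M$ by~(A2). This ends with acceptance, as $(n,k)$ is proper. Then apply~(A3) and, if necessary, split the resulting row. For a query $a\to bc$, we first insert the $n+1$ letters $\beta$ that the rule consumes. For a query $ab\to cd$, we first merge and interleave the two rows.

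In view of $m_k\le n$, this simulates every rule of~$R_k$. It also lets us exchange any two letters $a,b\le n$ with $\bar a=\bar b$. So whenever one value derives another in~$R_k$, the first sequence of rows derives the second.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $u$ be sound of type $(n,k)$. If $v$ arises from $u$ by one rule of $S$ and has the same level, then $v$ is sound of type $(n,k)$, and the value of $u$ derives the value of $v$ in~$R_k$.
\end{lemma}

\begin{proof}
The rules (L3) and (A4) do not apply to~$u$. Rule (L1) is harmless if it inserts $\beta$ or acts on a margin. Otherwise it increases a count of some row to $n+2$, which raises the level. The rules (L2) and (A1) preserve the sequence of states.

Rule (A2) preserves length, index and letter. It also preserves genuine states, because predecessors are unique and initial states have none. Finally, if $M$ has accepted in a genuine state, then the query is correct. Hence (A3) either preserves the value or applies a rule of $R_k$ to it.
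\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
a) Assume that all $R_k$ are well, and consider an infinite sequence $(u_i)$ in~$\Delta^+$. If infinitely many members are damaged, Lemma~\ref{lem:damaged} yields a comparison. So we may assume that none is damaged. If infinitely many have the same number of delimiters, we get a comparison from (L1) and Higman's lemma. So we may assume that each $u_i$ has at least two rows. By Lemma~\ref{lem:dichotomy}, it is sound of some type $(n_i,k_i)$.

If infinitely many $n_i$ agree, then so do infinitely many types, due to $k_i\le n_i$. In this case we use Lemma~\ref{lem:simulate}. Otherwise, we find $i<j$ with $n_i<n_j$ such that $u_j$ dominates~$u_i$. The first row of $u_i$ is a subsequence of a row of $u_j$ with larger weight. By~(L1), we can thus insert one letter other than $\beta$ into this first row, in such a way that the resulting word $u'$ is still dominated by~$u_j$. The first two rows of $u'$ have different weights. Hence $u'$ is not sound, and so it is damaged. Lemma~\ref{lem:damaged} yields $u_i\le_S u'\le_S u_j$.

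b) Given~$k$, let $n$ be the least number such that $(n,k)$ is proper, and put
\[
c_k(a_1\cdots a_s):=\sep[a_1]\cdots\sep[a_s]\,\sep.
\]
This word is sound of type $(n,k)$, has level $n+1$, and has value $a_1\cdots a_s$. By Lemma~\ref{lem:level}, all words in a derivation from $c_k(u)$ to $c_k(v)$ have level $n+1$. Now Lemma~\ref{lem:reflect} shows that $u$ derives $v$ in~$R_k$.
\end{proof}

\section{Maximal order types}\label{sec:types}

In this section, we prove Theorem~\ref{thm:types}.

\subsection{Upper bounds}

The bound for arbitrary systems is a matter of computability.

\begin{lemma}
If a finite system $R$ is well, then we have $o(R)<\ck$.
\end{lemma}

\begin{proof}
The order is decidable, since no rule shortens a word. So its bad sequences form a computable well-founded tree. The rank of this tree is a computable ordinal, and it is equal to~$o(R)$ (cf.~\cite{deJonghParikh}).
\end{proof}

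For context-free systems, we use three known results. The first is the regularity theorem of \cite{EHR}, which was mentioned in the introduction. The second is due to Kl\'ima and Kolegar \cite[Section~5]{KlimaKolegar}. They state it for the orders induced by finite ordered semigroups, which include all context-free systems that are well (cf.~\cite{BEH} and \cite[Section~2]{KlimaKolegar}).

\begin{theorem}\label{thm:KK}
Assume that a finite context-free system $R$ over $\Sigma$ is well. Then each $u\in\Sigma^+$ can be written as $u=xay$ with $a\in\Sigma$, such that $a\le_R a(yxa)^p$ holds for some $p\ge1$.
\end{theorem}

The third is Simon's theorem on factorization forests (cf.~\cite{Simon}).

\begin{theorem}\label{thm:Simon}
Let $h$ be a homomorphism from $\Sigma^*$ into a finite monoid. Put $W_0:=\Sigma$. Let $W_{i+1}$ consist of $W_i\cup W_iW_i$ and of all products of words from $W_i$ that have a common idempotent image under~$h$. Then we have $W_i=\Sigma^+$ for some~$i$.
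\end{theorem}

\begin{proposition}
If a finite context-free system $R$ is well, then it is a better quasi order with $o(R)<\varepsilon_0$.
\end{proposition}

\begin{proof}
Call a quasi order \emph{small} if it is a better quasi order with maximal order type below~$\varepsilon_0$. This property is reflected by quasi-embeddings. It is preserved by finite unions, by finite products and by Higman's order on finite sequences (cf.~\cite{deJonghParikh,Schmidt,Pequignot}). We apply it to sets of words under~$\le_R$, where the empty word is only comparable to itself. If $U$ and $V$ are small, then so is their concatenation~$UV$, since choosing factorizations yields a quasi-embedding into $U\times V$.

We need one further closure property. Let $a$ be a letter, and let $L$ be a small set of words $w$ that end with $a$ and satisfy $a\le_R aw$. We claim that $aL^*$ is small. Indeed, assume that $(w_1,\dots,w_s)$ lies below $(w'_1,\dots,w'_t)$ in Higman's order over~$L$. Starting from $aw_1\cdots w_s$, first rewrite each $w_i$ into its image. Then insert the missing $w'_j$ from left to right, each after a letter~$a$. This derives $aw'_1\cdots w'_t$ and proves the claim.

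By the regularity theorem, there is a homomorphism $h$ into a finite monoid such that the truth of $a\le_R w$ depends only on $a$ and~$h(w)$. Let $F_i$ be the set of all factors of words in~$W_i$, including the empty one. By Theorem~\ref{thm:Simon}, it suffices to show that each $F_i$ is small. This is clear for $i=0$. Assume that it holds for~$i$. For an idempotent~$e$, let $E_e$ be the set of nonempty products of words from $W_i$ with image~$e$. Each word in $F_{i+1}$ lies in $F_iF_i$ or in some $F_iE_eF_i$. So it remains to show that $E_e$ is small.

For each $u\in W_i$ with $h(u)=e$, fix $u=xay$ and $p$ as in Theorem~\ref{thm:KK}. By applying the derivation twice, we may assume $p\ge2$. We then have $a\le_R ay\,u^{p-1}xa$ with $h(u^{p-1})=e$. Call $(h(x),a,h(y))$ the \emph{color} of~$u$.

In a product $u_1\cdots u_n\in E_e$, mark the chosen letter of each $u_j$ with odd~$j$, and give it the color of~$u_j$. The product takes the form
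\[
z_0\,a_1z_1\cdots a_tz_t,
\]
with marked letters $a_j$ and with words $z_j$ from the small set $F_iF_iF_i$. Between any two marked letters, there is at least one complete factor~$u_j$. If $a_j$ and $a_l$ with $j<l$ have the same color, our choice of $h$ therefore yields
\begin{equation}\label{eq:loop}
a_j\le_R a_jz_j\cdots z_{l-1}a_l.
\end{equation}

For a set $C$ of colors, let $E(C)$ consist of all factors $z_ja_{j+1}z_{j+1}\cdots a_lz_l$ of such products in which all marked letters have colors in~$C$. We show by induction on $|C|$ that $E(C)$ is small. For empty~$C$, it is contained in $F_iF_iF_i$. Otherwise, write $C=C'\cup\{c\}$ with $c\notin C'$, and let $a$ be the letter in~$c$. The set
\[
L:=\{w\in E(C')\,a\mid a\le_R aw\}
\]
is small by the induction hypothesis. Cutting at the marked letters of color $c$ and using \eqref{eq:loop}, we get
\[
E(C)\subseteq E(C')\cup E(C')\,aL^*\,E(C').
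\]
The right side is small by the closure properties above. For the set $C$ of all colors, we have $E_e\subseteq E(C)$, which completes the proof.
\end{proof}

\subsection{Lower bounds}

We first consider the context-free case.

\begin{lemma}
Let $G_n$ be the system over $\{0,\dots,n-1\}$ with the rules $a\to b$ and $a\to ba$ for $a\le b$. Then $G_n$ is well, and the ordinals $o(G_n)$ are cofinal in~$\varepsilon_0$.
\end{lemma}

\begin{proof}
A letter $a$ derives precisely the nonempty words whose letters are all at least~$a$. So $a_1\cdots a_s$ derives $v$ if and only if $v$ splits into nonempty blocks $v_1,\dots,v_s$ such that all letters of $v_i$ are at least~$a_i$. This is the gap condition with the additional requirement that the last letter is mapped to the last letter.

It follows that appending the letter $0$ is a quasi-embedding from $\gaps_n$ into~$G_n$. Appending the letter $n$ is a quasi-embedding from $G_n$ into~$\gaps_{n+1}$, because the gap in front of this letter must be empty. Hence $G_n$ is well, and we have $o(\gaps_n)\le o(G_n)\le o(\gaps_{n+1})$. By \cite[Theorem~1.7]{Uftring}, the ordinals $o(\gaps_n)$ are cofinal in~$\varepsilon_0$.
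\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Part~b) and the strict upper bound in~a) have been established. Each infinite ordinal $\alpha<\ck$ is the order type of a decidable well order on~$\n$. Theorem~\ref{thm:main} yields a finite system $R$ that is well and satisfies $\alpha\le o(R)$.

Finally, the system $P$ from Lemma~\ref{lem:rado} is well. By part~a) of that lemma, we have $r(i,j)\not\le_P r(j,k)$ for all $i<j<k$. This is a bad array on the barrier of two-element sets, so $P$ is not a better quasi order.
\end{proof}

\begin{remark}
Our systems contain rules that preserve length, so their orders are not antisymmetric. We do not know whether Theorem~\ref{thm:main} remains true if every rule must make a word strictly longer. We also leave open which decidable well quasi orders admit an actual embedding into a finite system that is well.
\end{remark}

\end{document}
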